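# Invariant sets meet the relative commutant: a short proof of the Farah–Hart–Rørdam–Tikuisis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ have approximately inner half-flip, and let $C\supseteq D$ be countably saturated and potentially $D$-absorbing. Farah, Hart, Rørdam and Tikuisis proved that $D'\cap C$ is a countably saturated elementary submodel of $C$. They also proved that, in density $\aleph_1$, the inclusion is approximately unitarily equivalent to an isomorphism. We derive these statements from one fixed-point lemma, which has a direct proof of a few lines. The uniqueness theorem for embeddings of $D$, on which the original argument rests, is not needed for them.

## 1. The theorem

All C\*-algebras are nonzero and unital, all homomorphisms are unital \*-homomorphisms, and $\otimes$ is the minimal tensor product. Throughout, $D$ is separable and has *approximately inner half-flip*: there are unitaries $w_n\in D\otimes D$ with
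$$w_n(1\otimes d)w_n^*\to d\otimes 1\qquad(d\in D).$$
Fix a dense sequence $\bar d=(d_j)$ in the unit ball of $D$.

Formulas are those of continuous logic. They are built from norms of \*-polynomials by continuous functions and by $\sup$ and $\inf$ over the unit ball. A subalgebra $N\subseteq C$ is *elementary*, written $N\prec C$, if every formula has the same value in $N$ and in $C$ at every tuple from $N$.

A *system* over $C$ is a set of conditions $\theta(\bar x)=r$, where the $\theta$ are formulas with parameters from one separable subset of $C$. It has countably many unknowns, each confined to a ball centred at $0$. An *equation* is a condition $\|q(\bar x)\|=0$, where $q$ is a \*-polynomial with coefficients in $C$. A system is *approximately solvable* if each finite part can be satisfied to within any $\varepsilon>0$. The algebra $C$ is *countably saturated* if every approximately solvable system has a solution.

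For countable $X\subseteq C$, consider the system in contractions $y_j$
$$\Gamma_X:\qquad \|p(\bar y)\|=\|p(\bar d)\|,\qquad [y_j,x]=0\quad(x\in X,\ j\in\mathbb N),$$
where $p$ ranges over the \*-polynomials with coefficients in $\mathbb Q+i\mathbb Q$, constant terms included. The algebra $C$ is *potentially $D$-absorbing* if every $\Gamma_X$ is approximately solvable. This is the first-order condition $C\models\mathbb T_D$ of [FHRT, Definition 2.4], written out.

**Theorem A** ([FHRT, Theorem 2 and Corollary 2.12(3)]). *Let $C$ be countably saturated and potentially $D$-absorbing. Let $\phi\colon D\to C$ be a homomorphism and put $N=\phi(D)'\cap C$.*

1. *Any two homomorphisms $D\to C$ are unitarily conjugate.*
2. *$N\prec C$.*
3. *$N$ is countably saturated.*
4. *If $C$ has density character at most $\aleph_1$, then the inclusion $N\to C$ is approximately unitarily equivalent to an isomorphism.*

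Let $\mathcal F$ be a proper filter on $\mathbb N$ containing the cofinite sets. Write $A^{\mathcal F}$ for the quotient of $\ell_\infty(A)$ by the sequences tending to $0$ along $\mathcal F$. Ultrapowers and $\ell_\infty(A)/c_0(A)$ are special cases.

**Theorem B** ([FHRT, Theorem 1 and Corollary 2.12]; see also [GL]). *Assume the continuum hypothesis. Let $A$ be separable and potentially $D$-absorbing. For every homomorphism $\phi\colon D\to A^{\mathcal F}$, the inclusion $\phi(D)'\cap A^{\mathcal F}\to A^{\mathcal F}$ is approximately unitarily equivalent to an isomorphism.*

The introduction of [FHRT] phrases the absorption hypothesis using $A\cong A\otimes D$, while its proofs use the hypothesis above. Section 5.1 shows that the hypothesis above is necessary, so no generality is lost.

### Previous proofs

The shortest earlier proof I know is the second one in [FHRT], consisting of Lemma 2.7, Theorem 2.11 and Corollary 2.12. It has three stages.

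- Prove the uniqueness statement (1), following Effros and Rosenberg [ER] and using nuclearity of $D$.
- For separable $S\subseteq N$, use that $S'\cap C$ again has enough copies of $D$ and is quantifier-free saturated [FH]. Apply uniqueness inside $S'\cap C$ to obtain unitaries that fix $S$ and move a given element into $N$.
- Feed these unitaries into an elementarity criterion and into a transfinite intertwining argument, with separate constructions at successor and limit ordinals.

The case of $\ell_\infty(A)/c_0(A)$, credited there to Robert, also uses the saturation theorem of Farah and Shelah [FS]. In the strongly self-absorbing setting, Gardella and Lupini [GL] extended the results to compact group actions and to all countably incomplete filters, without full saturation of the reduced power. Lupini [L] gives an exposition.

### What is new

The theorems are known; the contribution is the proof. Parts (2)–(4) become three applications of one principle, Lemma 2:

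> If $S\subseteq N$ is separable, then every nonempty solution set that is invariant under the unitaries commuting with $S$ meets $N$.

| Solution set | Conclusion |
|---|---|
| a level set of a formula | elementarity |
| the realizations of a type | saturation |
| the possible next values of a partial inner map | isomorphism |

We prove the principle by applying saturation to the element being sought, rather than to a unitary conjugating two copies of $D$. This removes the middle stage above, since no property of $S'\cap C$ has to be established. Part (1) is never used, and (2) and (3) need no exact conjugacy at all. In (4), the limit stages are plain unions.

Sections 2–4 contain the whole proof. They use only basic facts about C\*-algebras and formulas, and quote no result of [FHRT], [FH] or [FS], nor the nuclearity of $D$. The half-flip argument in Lemma 1 and part (1) goes back to [ER]. The induction in (2) is that of Tarski and Vaught, and (4) uses the classical back-and-forth method.

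## 2. Two lemmas

**Lemma 1.** *If $\phi,\psi\colon D\to C$ are homomorphisms with commuting ranges, then there are unitaries $v_n\in C^*(\phi(D),\psi(D))$ with $v_n\psi(d)v_n^*\to\phi(d)$ for all $d\in D$.*

*Proof.* The unitaries $W_n=(\psi\otimes\mathrm{id})(w_n)\in C\otimes D$ commute with $\phi(D)\otimes1$, so
$$W_n(\phi(c)\otimes d)W_n^*\to\phi(c)\psi(d)\otimes1\qquad(c,d\in D).$$
The homomorphisms $\operatorname{Ad}W_n\circ(\phi\otimes\mathrm{id})$ are contractive. They therefore converge pointwise to a homomorphism $\mu\colon D\otimes D\to C\otimes 1=C$ with $\mu(c\otimes d)=\phi(c)\psi(d)$. Put $v_n=\mu(w_n)$. ∎

Now let $C$, $\phi$ and $N$ be as in Theorem A. By saturation each $\Gamma_X$ has a solution $\bar y$, and $p(\bar d)\mapsto p(\bar y)$ extends to an embedding of $D$. Thus:

$$\text{every separable subset of $C$ commutes with the range of some homomorphism }\psi\colon D\to C.\tag{$*$}$$

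A *solution set* is a set of the form
$$Z=\{\bar x:\ (\bar x,\bar z)\text{ solves }\Sigma\text{ for some }\bar z\},$$
where $\Sigma$ is a system over $C$. The auxiliary unknowns $\bar z$ may be absent, and the parameters of $\Sigma$ need not lie in $N$. Call $Z$ *invariant over $S$* if $vZv^*\subseteq Z$ for every unitary $v\in C$ commuting with $S$. Here conjugation acts coordinatewise.

**Lemma 2.** *A nonempty solution set $Z$ that is invariant over a separable set $S\subseteq N$ contains a tuple from $N$.*

*Proof.* Pick $\bar b\in Z$. By $(*)$, choose $\psi$ commuting with $\phi(D)$, $S$ and $\bar b$, and take $v_n$ from Lemma 1. Since $S$ commutes with $\phi(D)$ and $\psi(D)$, it commutes with $v_n$. Hence $v_n\bar bv_n^*\in Z$. Moreover,
$$\|[v_nb_iv_n^*,\phi(d)]\|=\|[b_i,v_n^*\phi(d)v_n]\|\to\|[b_i,\psi(d)]\|=0 .$$
So the system defining $Z$ stays approximately solvable when we add the equations $[x_i,\phi(d_j)]=0$ for all $i,j$. By saturation, the enlarged system has a solution. ∎

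## 3. Proof of Theorem A

**(1)** Given $\phi_1,\phi_2\colon D\to C$, choose $\psi$ commuting with both. Lemma 1 gives unitaries with $v_{k,n}\psi(d)v_{k,n}^*\to\phi_k(d)$ for $k=1,2$. The products $v_{2,n}v_{1,n}^*$ approximately solve
$$u^*u=uu^*=1,\qquad u\phi_1(d_j)u^*=\phi_2(d_j)\quad(j\in\mathbb N).$$
Saturation gives an exact solution.

**(2)** We show by induction on $\theta$ that $\theta^N=\theta^C$ on tuples from $N$. Only quantifiers need an argument. Fix $\bar a$ in $N$. Automorphisms preserve formulas, so each level set
$$\{y\in C:\ \|y\|\le1,\ \theta^C(\bar a,y)=r\}$$
is invariant over $\bar a$. By Lemma 2, it meets $N$ whenever it is nonempty. So $\theta^C(\bar a,\cdot)$ takes the same set of values on the unit ball of $N$ as on that of $C$. With the inductive hypothesis, this settles both $\sup_y\theta$ and $\inf_y\theta$.

**(3)** Take a system that is approximately solvable in $N$, with parameters in a separable set $S\subseteq N$. By (2), it is approximately solvable in $C$. Its solution set in $C$ is therefore nonempty, and it is invariant over $S$. Lemma 2 gives a solution with entries in $N$. By (2) again, this tuple solves the system in $N$.

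**(4)** Call a relation $G\subseteq N\times C$ *inner* if for every finite $F\subseteq G$ there is a unitary $u_F\in C$ with $u_Fbu_F^*=a$ for all $(a,b)\in F$. The union of a chain of inner relations is inner.

Let $G$ be countable and inner, and let $a_0\in N$ and $b_0\in C$. Consider the system
$$u^*u=uu^*=1,\qquad ubu^*=a\quad((a,b)\in G),\qquad x=ub_0u^*,$$
with $\|u\|\le 1$ and $\|x\|\le\|b_0\|$. Its finite parts are solvable, so it has a solution. If $(x,u)$ is a solution, then so is $(vxv^*,vu)$ for every unitary $v$ commuting with $\operatorname{dom}G\subseteq N$. By Lemma 2, there is a solution with $x\in N$. Its unitary $u$ shows that
$$G\cup\{(x,b_0),\ (a_0,u^*a_0u)\}$$
is inner.

Start from $\emptyset$ and repeat this step $\omega_1$ times, taking unions at limits, with $a_0$ and $b_0$ running through dense subsets of $N$ and $C$. The result is an inner relation $G$ with dense domain and dense range.

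The maps $a\mapsto u_F^*au_F$, indexed by the finite sets $F\subseteq G$, form a net of isometric homomorphisms $N\to C$. For $(a,b)\in G$, their value at $a$ is eventually $b$. Hence they converge pointwise on $N$ to an isometric homomorphism with dense range. This is the required isomorphism. ∎

## 4. Proof of Theorem B

The proof of (4), including its use of Lemma 2, needs only $(*)$ and saturation for *countable systems of equations*. Under the continuum hypothesis, $|A^{\mathcal F}|\le\aleph_1$. So it suffices to check these two properties for $A^{\mathcal F}$. Both checks are standard diagonal arguments; compare Kirchberg's $\varepsilon$-test [K, Lemma A.1] and [GL].

**Property $(*)$.** Let $X=\{x_1,x_2,\dots\}\subseteq A^{\mathcal F}$, with representing sequences $(x_i(n))_n$. List the polynomials in $\Gamma_X$ as $p_1,p_2,\dots$. By the hypothesis on $A$, there are contractions $y_j(n)\in A$ with
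$$\bigl|\|p_i(\bar y(n))\|-\|p_i(\bar d)\|\bigr|<1/n,\qquad\|[y_j(n),x_i(n)]\|<1/n\qquad(i,j\le n).$$
Their classes in $A^{\mathcal F}$ solve $\Gamma_X$.

**Equations.** Let $q_1=0,\ q_2=0,\dots$ be approximately solvable in $A^{\mathcal F}$. Lift the coefficients to obtain polynomials $q_{i,n}$ over $A$. For each $k$, choose $\bar x^k$ with $\|q_i(\bar x^k)\|<1/k$ for $i\le k$, and represent it by sequences in the prescribed balls. Then
$$J_k=\{n\ge k:\ \|q_{i,n}(\bar x^k(n))\|<1/k\text{ for all }i\le k\}\in\mathcal F.$$
Put $\bar x(n)=\bar x^k(n)$ for the largest $k$ with $n\in J_k$, and $\bar x(n)=0$ if there is none. Then $\|q_{i,n}(\bar x(n))\|<1/k$ whenever $i\le k$ and $n\in J_k$. So the class of $\bar x$ solves the system. ∎

## 5. Complements

Nothing in this section is used in the proofs above.

### 5.1. The absorption hypothesis is necessary

If $D$ is strongly self-absorbing, then $D\cong D^{\otimes\infty}$ [TW]. Distant tensor factors then show that every $A\cong A\otimes D$ is potentially $D$-absorbing. So is every algebra elementarily equivalent to such an $A$. For these $D$, Theorems A and B therefore give the statements in the introduction of [FHRT] exactly as printed.

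For general $D$, the hypothesis $A\cong A\otimes D$ is too weak. In [FHRT, Example 3.10], $D$ has approximately inner half-flip and $D\otimes D\cong D$, but $D$ does not embed unitally in $D'\cap D^{\mathcal U}$. Hence $D'\cap D^{\mathcal U}\not\cong D^{\mathcal U}$.

In fact, the conclusions of Theorems A and B imply the absorption hypothesis we have used. To see this, recall that $D$ is simple [TW, Theorem 1.6], so its homomorphisms are isometric.

Suppose first that $N\prec C$. For countable $X\subseteq N$, the tuple $\phi(\bar d)$ solves $\Gamma_X$ in $C$, so $\Gamma_X$ is approximately solvable in $N$. Thus $N$ is potentially $D$-absorbing. This property is first-order, so $C$ has it too.

Suppose next that the conclusion of Theorem B holds for some $\phi$. Given a finite $X\subseteq A$ and $\varepsilon>0$, there is a unitary $u$ such that $X$ lies within $\varepsilon$ of $u(\phi(D)'\cap A^{\mathcal F})u^*$. Then $u\phi(\bar d)u^*$ commutes with $X$ to within $2\varepsilon$. Map this copy of $D$ into $A^{\mathcal U}$, where $\mathcal U\supseteq\mathcal F$ is an ultrafilter. Suitable coordinates then give approximate solutions of $\Gamma_X$ in $A$. So $A$ is potentially $D$-absorbing.

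### 5.2. McDuff factors

Let $M$ be a McDuff II$_1$ factor with separable predual, let $C=M^{\mathcal U}$ be its tracial ultrapower, and let $R\subseteq C$ be a copy of the hyperfinite II$_1$ factor. Take for $D$ a weakly dense copy of $M_{2^\infty}$ in $R$, so that $N=R'\cap C$. Use the tracial language, in which equations are measured by $\|\cdot\|_2$. As an ultrapower, $C$ is countably saturated [FHS, Proposition 4.11].

Let $x_1,x_2,\dots\in C$. Since $M\cong M\bar\otimes R^{\bar\otimes\infty}$, distant tensor factors give homomorphisms $\psi_n\colon D\to M$ with $\|[\psi_n(d_j),x_i(n)]\|_2<1/n$ for $i,j\le n$. This proves $(*)$.

Norm convergence implies $\|\cdot\|_2$-convergence, so the proof of Lemma 2 and the arguments of Section 3 apply unchanged. Thus $R'\cap M^{\mathcal U}$ is a countably saturated elementary submodel of $M^{\mathcal U}$. Under the continuum hypothesis $|C|=\aleph_1$, and the two algebras are isomorphic.

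### 5.3. The intermediate algebra

Let $B_0=C^*(\phi(D),N)$. Put $B=B_0$ in the setting of Theorem A, and let $B$ be the weak closure of $B_0$ in the setting of Section 5.2. Then $N\prec B\prec C$. This is [FHRT, Theorem 2.8] and the remaining assertion of [FHRT, Theorem 3]. We include their argument for completeness.

A finite tuple $\bar b$ from $B_0$ lies in $C^*(\phi(D),S)$ for some countable $S\subseteq N$. Choose $\psi$ commuting with $\phi(D)\cup S$, so that $\psi(D)\subseteq N$. The unitaries $v_n$ of Lemma 1 lie in $B_0$. The tuples $v_n^*\bar bv_n$ converge to a tuple from $N$, because this holds for elements of $\phi(D)\cup S$.

Now induct on formulas. Suppose $\theta^B=\theta^C$ on $B$, and let $\chi=\inf_y\theta$. On tuples from $N$, part (2) gives
$$\chi^C\le\chi^B\le\chi^N=\chi^C.$$
Both $\chi^B$ and $\chi^C$ are continuous and invariant under conjugation by unitaries of $B$, so they agree on $B_0$. In the tracial case they then agree on $B$ by Kaplansky's density theorem. Suprema follow by changing signs. Hence $B\prec C$, and together with $N\prec C$ this gives $N\prec B$.

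## References

[ER] E. G. Effros and J. Rosenberg, *C\*-algebras with approximately inner flip*, Pacific J. Math. 77 (1978), 417–443.

[FH] I. Farah and B. Hart, *Countable saturation of corona algebras*, C. R. Math. Acad. Sci. Soc. R. Can. 35 (2013), 35–56.

[FHRT] I. Farah, B. Hart, M. Rørdam and A. Tikuisis, *Relative commutants of strongly self-absorbing C\*-algebras*, Selecta Math. (N.S.) 23 (2017), 363–387; arXiv:1502.05228.

[FHS] I. Farah, B. Hart and D. Sherman, *Model theory of operator algebras II: Model theory*, Israel J. Math. 201 (2014), 477–505; arXiv:1004.0741.

[FS] I. Farah and S. Shelah, *Rigidity of continuous quotients*, J. Inst. Math. Jussieu 15 (2016), 1–28; arXiv:1401.6689.

[GL] E. Gardella and M. Lupini, *Applications of model theory to C\*-dynamics*, J. Funct. Anal. 275 (2018), 1889–1942; arXiv:1608.05532.

[K] E. Kirchberg, *Central sequences in C\*-algebras and strongly purely infinite algebras*, in Operator Algebras: The Abel Symposium 2004, Springer, 2006, 175–231.

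[L] M. Lupini, *An invitation to model theory and C\*-algebras*, Bull. Symb. Log. 25 (2019), 34–100; arXiv:1708.01828.

[TW] A. S. Toms and W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007), 3999–4029; arXiv:math/0502211.
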